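\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Real zeros of trigonometric systems and the mixed volume bound}
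\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of $n$ real trigonometric polynomials in $n$ variables has at most as many nondegenerate real zeros as the mixed volume of its Newton polytopes. For $n=1$ this bound is attained for every set of frequencies. We ask whether the same is true for larger $n$.

The answer is no, and we find the size of the failure. A fraction $n^{-n/2}$ of the zeros can always be made real, and for suitable frequencies no system exceeds this fraction by more than a factor $C^n$.

We also locate the first failures. If all lattice points of the polytopes may be used, the bound is always attained if and only if $n\le 2$. For two equations with the same frequencies, it is attained when the Newton polygon has at most eight vertices, and it can fail for the vertices of a decagon.
\end{abstract}

\maketitle

\begin{rmk}
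Background on generic systems is in Section \ref{sec:generic}, and on amoebas in Section \ref{sec:amoebas}. The one use of o-minimality is explained in the appendix.
\end{rmk}

\section{Introduction}

\subsection{Trigonometric systems}
Let $\TT^n\subset(\CC^*)^n$ be the compact torus $|z_1|=\cdots=|z_n|=1$. We call a Laurent polynomial $f=\sum c_az^a$ \newword{real} if $c_{-a}=\overline{c_a}$ for all $a$. In the coordinates $z=e^{i\theta}$, these are the real trigonometric polynomials, and their real zeros are their zeros in $\TT^n$.

Let $A_\bullet=(A_1,\ldots,A_n)$ be finite subsets of $\ZZ^n$ that are \newword{symmetric}, meaning $A_i=-A_i$. We write $r(A_\bullet)$ for the largest number of nondegenerate zeros in $\TT^n$ of a real system $f_1=\cdots=f_n=0$ in which the support of $f_i$ is contained in $A_i$. We write $\MV(A_\bullet)$ for the mixed volume of the convex hulls, normalized by $\MV(P,\ldots,P)=n!\vol(P)$. When a lattice polytope appears in place of $A_i$, it stands for the set of all its lattice points. The complex zeros are counted by the theorem of Kushnirenko and Bernstein:

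\begin{thm}\emph{\cite{Ku,Be}}\label{thm:bkk}
A system supported in $A_\bullet$ has at most $\MV(A_\bullet)$ isolated zeros in $(\CC^*)^n$. A generic system has exactly $\MV(A_\bullet)$ zeros there.
\end{thm}

So $r(A_\bullet)\le\MV(A_\bullet)$. We say $A_\bullet$ is \newword{sharp} if equality holds. Fulton \cite{Fu} asked how many solutions of an enumerative problem can be real; see \cite{So} for a survey. For Theorem \ref{thm:bkk} on the compact torus, this is the question of whether every $A_\bullet$ is sharp and, if not, how small $r/\MV$ can be.

For the usual real torus $(\RR^*)^n$ there are two standard tools. Khovanskii's fewnomial bound \cite{Kh} limits the number of real zeros, and toric degenerations produce them \cite{St}. Neither one answers our question. Having few monomials is no obstruction, since all $2d$ zeros of $\cos(d\theta)$ are real. A toric degeneration separates the zeros by their absolute values, and so moves them off $\TT^n$.

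The bound $r\le \MV$ is nevertheless in wide use. The Baillieul--Byrnes bound \cite{BB} on the equilibria of a power network is a special case; see \cite{Ch}, and \cite{MT} for the more general Lissajous varieties. Bounds of the same kind occur in Arnold's work on trigonometric polynomials \cite{Ar02,Ar07}, and for the fibers of the amoeba map of a half-dimensional variety \cite{Mi,Ni}. The best general lower bound that we know of is Kazarnovskii's computation of an average:

\begin{thm}\emph{\cite{Ka}}\label{thm:kaz}
Let the $f_i$ be independent standard Gaussian elements, for the $L^2$ norm, of the spaces of real Laurent polynomials supported in $A_i$. The expected number of real zeros is $\MV(E_1,\ldots,E_n)$, where $E_i$ is the ellipsoid with support function $\big(|A_i|^{-1}\sum_{a\in A_i}\ip{a}{x}^2\big)^{1/2}$.
\end{thm}

\subsection{Failure of sharpness; results of this paper}
Our main quantitative result determines the worst case up to an exponential factor.

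\begin{thm}\label{thm:order}
Let $\rho_n$ be the infimum of $r(A_\bullet)/\MV(A_\bullet)$ over all $n$-tuples of finite symmetric subsets of $\ZZ^n$ with $\MV(A_\bullet)>0$. There is an absolute constant $C$ such that
\[n^{-n/2}\ \le\ \rho_n\ \le\ C^n\,n^{-n/2}.\]
\end{thm}

The lower bound comes from a weighted form of Theorem \ref{thm:kaz}. The upper bound therefore says that, for some supports, no choice of coefficients does much better than a random one.

The supports used for Theorem \ref{thm:order} are sparse. Sharpness can fail even if every lattice point of the polytopes is available:

\begin{thm}\label{thm:polytopes}
Every $n$-tuple of symmetric lattice polytopes in $\RR^n$ is sharp if and only if $n\le2$. Moreover, there is a constant $q<1$ such that, for each $n$, some such tuple has $0<r\le q^{\lfloor n/3\rfloor}\MV$.
\end{thm}

The example for $n=3$ consists of an octahedron, a hexagon and a segment; see Theorem \ref{thm:three}. For arbitrary supports the first failure is in the plane, and it occurs already in Kushnirenko's setting of equal supports:

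\begin{thm}\label{thm:plane}
Let $A\subset\ZZ^2$ be finite and symmetric. If $\conv(A)$ has at most eight vertices, then $(A,A)$ is sharp. For every $N\ge5$ there is a symmetric convex lattice $2N$-gon such that, for the set $A$ consisting of its vertices and the origin, $(A,A)$ is not sharp.
\end{thm}

We do not settle the case that is both unmixed and dense, in which all the $A_i$ are the full set of lattice points of one polytope $P$ and $n\ge3$. In particular, we do not decide whether the Baillieul--Byrnes bound is attained. We do show that $(kP,\ldots,kP)$ is sharp for all large $k$ (Proposition \ref{prop:dilate}).

\subsection{Leaving out equations}
To prove the negative parts of Theorems \ref{thm:polytopes} and \ref{thm:plane}, we pass to a problem with a positive-dimensional solution set. We write the zeros as $V\cap H$, where $V$ has bounded degree and $H$ is a coset of a subtorus of large degree. The translates of $H$ by the compact torus are very close to $H$. If $V\cap H$ is real, it follows that $V$ meets all of them close to the compact torus (Theorem \ref{thm:confine}). When $V$ is a curve, this says that the omitted equation defines a map which is nearly real fibered, in the sense of \cite{KS}. We then contradict this by computing a degree or a winding number at infinity.

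Related passages from real-rooted exponential polynomials to amoebas appear in the theory of Fourier quasicrystals \cite{ACV,AKKV,LT}. There the frequencies are irrational from the start. Here they are integers, and the coefficients may degenerate as the frequencies grow. We obtain the necessary uniformity from Ax's theorem \cite{Ax}, which Zilber \cite{Zi} used for a similar purpose.

\subsection{Structure of this paper}
Section \ref{sec:many} constructs systems with many real zeros. Section \ref{sec:subtori} recalls facts about amoebas and proves Theorem \ref{thm:confine}. Section \ref{sec:examples} completes the proofs of Theorems \ref{thm:polytopes} and \ref{thm:plane}. Section \ref{sec:worst}, which is independent of Sections \ref{sec:subtori} and \ref{sec:examples}, completes the proof of Theorem \ref{thm:order}.

\section{Systems with many real zeros}\label{sec:many}

\subsection{Generic systems}\label{sec:generic}
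We will use the following form of sharpness.

\begin{lemma}\label{lem:generic}
Suppose $A_\bullet$ is sharp. Every nonempty Zariski open set of complex systems supported in $A_\bullet$ contains a real system with exactly $\MV(A_\bullet)$ zeros in $(\CC^*)^n$, all of them in $\TT^n$.
\end{lemma}

\begin{proof}
Nondegenerate real zeros persist under small real perturbations. So the real systems with $\MV(A_\bullet)$ such zeros form a nonempty open subset of a real form of the space of complex systems. This subset is Zariski dense. Now apply Theorem \ref{thm:bkk}.
\end{proof}

We also recall Kushnirenko's criterion \cite{Ku}. Let $f_1,\ldots,f_n$ be supported in an $n$-dimensional lattice polytope $P$. Suppose that, for each proper face of $P$, the truncations of the $f_i$ to that face have no common zero in $(\CC^*)^n$. Then the system has exactly $n!\vol(P)$ zeros in $(\CC^*)^n$, counted with multiplicity.

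\subsection{Products of binomials}

\begin{prop}\label{prop:polygons}
For $n\le2$, every $n$-tuple of symmetric lattice polytopes is sharp.
\end{prop}

\begin{proof}
For $n=1$, use $\cos(d\theta)$. A symmetric lattice polytope in $\RR^2$ is a Minkowski sum $P=\sum_j[-b_j/2,b_j/2]$ with $b_j\in\ZZ^2$. Its vertices are lattice points, so $\sum b_j\in2\ZZ^2$. Hence
\[f=\prod_j\sin\tfrac12\big(\ip{b_j}{\theta}+\varphi_j\big)\]
is a real trigonometric polynomial supported in $P$. Form $f'$ in the same way from a second polytope $P'$. For generic phases, the system $f=f'=0$ has $\sum_{j,k}|\det(b_j,b'_k)|$ nondegenerate real zeros. By multilinearity this is $\MV(P,P')$.
\end{proof}

The next argument is an instance of Chen's unmixing \cite{Ch}.

\begin{prop}\label{prop:octagon}
If $A\subset\ZZ^2$ is symmetric and $P=\conv(A)$ has at most eight vertices, then $(A,A)$ is sharp.
\end{prop}

\begin{proof}
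We may assume $\dim P=2$. Let $a_1,\ldots,a_N,-a_1,\ldots,-a_N$ be the vertices in cyclic order. Write $[j]$ for $\cos(\ip{a_j}{\theta}+\varphi)$, with a new generic phase $\varphi$ at each occurrence. For $N=2,3,4$ take, respectively, the systems
\[\big([1],\ [2]\big),\qquad\big([1]-[3],\ [2]-[3]\big),\qquad\big([1]-[3],\ [2]-[4]\big).\]
On each proper face of $P$, one of the two truncations is a nonzero monomial. So there are $2\vol(P)$ complex zeros, with multiplicity. A difference of cosines is a product of sines, so each equation defines a reduced union of curves $z^b=\beta$ with $|\beta|=1$. Two nonparallel curves of this form meet transversally, and only in $\TT^2$. For generic phases, neither union passes through a singular point of the other. Thus all the zeros are real and nondegenerate.
\end{proof}

\subsection{Large dilations}
We use a theorem of Scheiderer \cite[Section 2]{Sc}: on a smooth, geometrically irreducible, projective real curve with a real point, every real divisor of sufficiently large degree is linearly equivalent to a sum of distinct real points. See \cite{BKP} for quantitative versions.

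\begin{prop}\label{prop:dilate}
Let $P\subset\RR^n$ be a symmetric lattice polytope. Then $(kP,\ldots,kP)$ is sharp for all sufficiently large $k$.
\end{prop}

\begin{proof}
We may assume $\dim P=n\ge2$. Let $(X,L)$ be the polarized toric variety of $P$. The involution $z\mapsto1/\overline z$ extends to a real structure on $(X,L)$. It preserves no boundary orbit, so $X(\RR)=\TT^n$. The real sections of $L^k$ are the real Laurent polynomials supported in $kP$.

Choose linearly independent vertices $a_1,\ldots,a_{n-1}$, and let $f_i$ be a small generic real perturbation of $\sin\ip{a_i}{\theta}$, supported in $P$. The variety $X$ is normal, and $L$ is ample and globally generated. By Bertini's theorem the $f_i$ cut out a smooth irreducible curve $Y\subset X$. It has a real point near $\theta=0$. For large $k$, the restriction $H^0(X,L^k)\to H^0(Y,L^k)$ is onto. So by Scheiderer's theorem, some real $f_n$ supported in $kP$ meets $Y$ transversally in $k\cdot n!\vol(P)$ real points. For $i<n$, replace $f_i$ by $\prod_{j=1}^k(f_i-j\eps)$ with $\eps$ small. Each zero splits into $k^{n-1}$ nondegenerate real zeros.
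\end{proof}

\subsection{Random systems}
We combine the argument behind Theorem \ref{thm:kaz} with John's theorem.

\begin{prop}\label{prop:lower}
For every symmetric $A_\bullet$, we have $r(A_\bullet)\ge n^{-n/2}\MV(A_\bullet)$.
\end{prop}

\begin{proof}
We may assume $\MV(A_\bullet)>0$. Apply John's theorem \cite{Jo} to the smallest ellipsoid containing $A_i$, within the span of $A_i$. It gives weights $p_a\ge0$ on $A_i$, with sum $1$, such that the ellipsoid $E_i$ with support function $\big(\sum p_a\ip{a}{x}^2\big)^{1/2}$ contains $n^{-1/2}A_i$. Put
\[f_i=\sum_{a\in A_i}\sqrt{p_a}\,\big(X_{ia}\cos\ip{a}{\theta}+Y_{ia}\sin\ip{a}{\theta}\big),\]
with independent standard Gaussian coefficients. At each point, $f_i$ is a standard Gaussian, independent of its gradient $G_i$, and $G_i$ has covariance $\sum p_a\,aa^T$. By the Kac--Rice formula and the formula of \cite{ZK} for mixed volumes of ellipsoids, the expected number of nondegenerate real zeros is
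\[(2\pi)^{n/2}\,\EE|\det(G_1,\ldots,G_n)|=\MV(E_1,\ldots,E_n)\ge n^{-n/2}\MV(A_\bullet).\qedhere\]
\end{proof}

\section{Amoebas and subtori}\label{sec:subtori}

\subsection{Amoebas}\label{sec:amoebas}
Write $\Log z=(\log|z_1|,\ldots,\log|z_N|)$. The \newword{amoeba} of a nonzero Laurent polynomial $f$ is the image of its zero set under $\Log$. The \newword{Ronkin function} $N_f(x)$ is the mean of $\log|f|$ over the torus $\Log^{-1}(x)$. We need the following facts from \cite{PR}, where $P$ is the Newton polytope of $f$.
\begin{enumerate}
\item[(R1)] The function $N_f$ is finite and convex, and its subgradients lie in $P$. In particular, $N_f(x)\le N_f(0)+\max_{a\in P}\ip{a}{x}$.
\item[(R2)] It is affine on a connected open set if and only if that set misses the amoeba.
\item[(R3)] If $a$ is a vertex of $P$, with coefficient $c_a$, then $N_f(x)\ge\log|c_a|+\ip{a}{x}$ for all $x$. Equality holds where $|c_az^a|$ exceeds the sum of the absolute values of the other terms.
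\end{enumerate}

\begin{lemma}\label{lem:lines}
Suppose the amoeba of a curve in $(\CC^*)^2$ lies in a finite union of lines $v_j^\perp$, with $v_j\in\ZZ^2$ primitive. Then each irreducible component of the curve has the form $\{z^{v_j}=\alpha\}$ with $|\alpha|=1$.
\end{lemma}

\begin{proof}
A component is covered by the finitely many closed sets $|z^{v_j}|=1$, so one of them has an interior point. By the open mapping theorem, that $z^{v_j}$ is constant on the component.
\end{proof}

\subsection{Subtori of large degree}
Let $0<n<N$. We call an $n$-plane $\Lambda\subset\RR^N$ \newword{irrational} if
\[\dim(\Lambda\cap H)=\max(0,\ n+\dim H-N)\]
for every rational subspace $H$. It is enough to check this when $\dim H=N-n$. So $\Lambda$ is irrational whenever its Pl\"ucker coordinates are linearly independent over $\QQ$, and almost every plane is irrational. We write $\Lambda_\CC$ for the complexification and $\exp:\CC^N\to(\CC^*)^N$ for the coordinatewise exponential.

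\begin{lemma}\label{lem:ax}
Let $\Lambda$ be an irrational $n$-plane, and let $W\subset(\CC^*)^N$ be an algebraic set of dimension at most $N-n$ containing $1$. Then $0$ is an isolated point of $\Lambda_\CC\cap\exp^{-1}(W)$.
\end{lemma}

\begin{proof}
Ax's theorem \cite{Ax} says that if $x_1,\ldots,x_s\in t\,\CC[[t]]$ are linearly independent over $\QQ$ and $s\ge1$, then $\CC(x_1,\ldots,x_s,e^{x_1},\ldots,e^{x_s})$ has transcendence degree at least $s+1$ over $\CC$.

If $0$ is not isolated, there is a nonconstant holomorphic germ $x(t)\in\Lambda_\CC$ with $x(0)=0$ and $\exp x(t)\in W$. Let $H$ be the smallest rational subspace such that $H_\CC$ contains the germ. Then $s=\dim H$ is the dimension of the $\QQ$-span of the coordinates of $x(t)$. The germ lies in $(\Lambda\cap H)_\CC$, which is nonzero and so has dimension $n+s-N$. Hence the coordinates of $x$ and $\exp x$ generate a field of transcendence degree at most $(n+s-N)+(N-n)=s$. This contradicts Ax's theorem.
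\end{proof}

\begin{thm}\label{thm:confine}
Let $\Lambda_m$ be rational $n$-planes converging to an irrational plane $\Lambda$, and let $H_m=t_m\exp(\Lambda_{m,\CC})$ with $t_m\in\TT^N$. Let $V_m\subset(\CC^*)^N$ be algebraic sets of pure dimension $N-n$ and bounded degree, such that
\[V_m\cap H_m\subset\TT^N.\]
If $p_m\in V_m$ and $\dist(\Log p_m,\Lambda_m)\to0$, then $\Log p_m\to0$.

In particular, for each $\eps>0$ and all large $m$, every $p\in V_m$ with $\Log p\in\Lambda_m$ has $|\Log p|<\eps$.
\end{thm}

\begin{proof}
Suppose, after passing to a subsequence, that $|\Log p_m|\ge3\delta>0$. The translates $W_m=p_m^{-1}V_m$ contain $1$ and have bounded degree. By compactness of the Chow variety, we may assume that their closures in $\PP^N$ converge. So there is an algebraic set $W$ of dimension $N-n$ containing every limit point of the $W_m$ in $(\CC^*)^N$.

By Lemma \ref{lem:ax}, there are balls $U\subset\Lambda_\CC$ and $U'\subset(\Lambda^\perp)_\CC$ about $0$, of radius less than $\delta$, such that $\exp(x+y)\notin W$ for $(x,y)\in\partial U\times\overline{U'}$. Choose rotations $R_m\to\mathrm{id}$ of $\RR^N$ with $R_m\Lambda=\Lambda_m$, and put
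\[Z_m=\{(x,y)\in U\times U':\exp R_m(x+y)\in W_m\}.\]
This analytic set contains $0$ and has pure dimension $N-n$. For large $m$ its closure misses $\partial U\times\overline{U'}$, so the projection $Z_m\to U'$ is proper. Its fibers are compact analytic subsets of a ball, hence finite. Since $\dim U'=N-n$, the projection is surjective.

Next, $\Lambda$ lies in no rational hyperplane, so $\exp(i\Lambda)$ is dense in $\TT^N$. Any bounded part of $\Lambda$ is approximated by $\Lambda_m$, so the groups $\exp(i\Lambda_m)$ become dense in $\TT^N$ as $m\to\infty$. Together with the hypothesis on $\Log p_m$, this gives $p_m\exp(w_m)\in H_m$ for some $w_m\to0$ in $\CC^N$. Discarding the component of $w_m$ along $\Lambda_{m,\CC}$, we may take $w_m=R_my_m$ with $y_m\in U'$.

By surjectivity there is an $x_m$ with $(x_m,y_m)\in Z_m$. The point $p_m\exp R_m(x_m+y_m)$ lies in $V_m\cap H_m$, and its image under $\Log$ has norm at least $\delta$. This is a contradiction.
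\end{proof}

\section{Failure in dimensions two and three}\label{sec:examples}

\subsection{Polygons with ten or more vertices}
Let $N\ge3$. Let $a_1,\ldots,a_{2N}$ be the vertices, in cyclic order, of a symmetric convex polygon, so that $a_{l+N}=-a_l$. We read indices modulo $2N$. For angles $\theta_1,\ldots,\theta_N$, put $\theta_{l+N}=-\theta_l$.

\begin{lemma}\label{lem:degree}
Let $c_1,\ldots,c_{2N}\in\CC^2$, with $c_l,c_{l+1}$ linearly independent for all $l$. Fix $\theta_3,\ldots,\theta_N$. Then the map
\[\Phi:\RR^2\times(\RR/2\pi\ZZ)^2\to\CC^2,\qquad\Phi(x,\theta_1,\theta_2)=\sum_{l=1}^{2N}c_l\,e^{\ip{a_l}{x}+i\theta_l}\]
is surjective.
\end{lemma}

\begin{proof}
Absorbing the fixed angles into the $c_l$, we may assume that they are zero. Put $M(x)=\max_le^{\ip{a_l}{x}}$. As $|x|\to\infty$, all terms of $\Phi$ except two consecutive ones are $o(M)$. Since consecutive $c_l$ are independent, $|\Phi|$ lies between two positive multiples of $M$ for large $|x|$. So $\Phi$ is proper, and it suffices to show that its degree is $\pm2$.

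Choose $\omega\in\CC^2$ whose two coordinates in each basis $(c_l,c_{l+1})$ are both nonreal. We count the solutions of $\Phi=R\omega$ for large $R>0$. Put $s_l=e^{\ip{a_l}{x}+i\theta_l}/R$. Any sequence of solutions with $R\to\infty$ has a subsequence along which, for some $l$, the pair $(s_l,s_{l+1})$ tends to the coordinates of $\omega$ in the basis $(c_l,c_{l+1})$. These are nonreal, so neither $\theta_l$ nor $\theta_{l+1}$ is a fixed angle. Thus $l=1$ or $l=N+1$.

The functions $(s_1,s_2)$ identify the source of $\Phi$ with $(\CC^*)^2$. Every other vertex has the form $pa_1+qa_2$ with $p+q<1$. So in these coordinates $\Phi/R$ tends to $c_1s_1+c_2s_2$, with its derivatives, uniformly on compact sets. The case $l=1$ therefore gives exactly one solution, and its sign is the orientation of the chart $(s_1,s_2)$. The same holds for $l=N+1$. The two charts differ by $(x,\theta_1,\theta_2)\mapsto(-x,-\theta_1,-\theta_2)$, which preserves orientation. So the two signs agree.
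\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The first statement is Proposition \ref{prop:octagon}. Let $N\ge5$. Choose a symmetric convex $2N$-gon with vertices $\alpha_1,\ldots,\alpha_{2N}$ in cyclic order, such that the plane
\[\Lambda=\{(\ip{\alpha_1}{x},\ldots,\ip{\alpha_N}{x}):x\in\RR^2\}\]
is irrational. Almost every choice will do. For each $m$, choose $a_1,\ldots,a_N\in\ZZ^2$ with $a_l/m\to\alpha_l$ as $m\to\infty$. Let $\Lambda_m$ be the corresponding rational plane, and let $A=\{0,\pm a_1,\ldots,\pm a_N\}$. For large $m$ the $\pm a_l$ are the vertices of a convex $2N$-gon.

Suppose $(A,A)$ is sharp for infinitely many $m$. For these $m$, Lemma \ref{lem:generic} gives a system
\[b+\sum_{l=1}^N\big(c_lz^{a_l}+\overline{c_l}\,z^{-a_l}\big)=0,\qquad b\in\RR^2,\quad c_l\in\CC^2,\]
with all its zeros in $\TT^2$. Put $c_{l+N}=\overline{c_l}$. By genericity, we may assume that consecutive $c_l$ are independent, that the first coordinate $\gamma_l$ of $c_l$ is nonzero, and that
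\[V_m=\Big\{w\in(\CC^*)^N:b+\sum_{l=1}^N\big(c_lw_l+\overline{c_l}\,w_l^{-1}\big)=0\Big\}\]
has pure dimension $N-2$. The subtorus $H_m=\{(z^{a_1},\ldots,z^{a_N})\}$ meets $V_m$ only in $\TT^N$. Fix $\eps>0$ with $\cosh\eps<3/2$. By Theorem \ref{thm:confine}, we may fix $m$ so that $|\Log w|<\eps$ for every $w\in V_m$ with $\Log w\in\Lambda_m$.

Write $w_l=e^{t_l+i\theta_l}$. The real part of the first equation of $V_m$ is
\[b_1+2\sum_{l=1}^N|\gamma_l|\cosh(t_l)\cos(\theta_l+\arg\gamma_l)=0.\]
Choose $\theta_3,\ldots,\theta_N$ so that the corresponding cosines all equal $1$ if $b_1\ge0$, and $-1$ otherwise. Lemma \ref{lem:degree} gives a point of $V_m$ with these angles and with $t\in\Lambda_m$. Hence
\[|\gamma_3|+\cdots+|\gamma_N|\le\cosh(\eps)\,\big(|\gamma_1|+|\gamma_2|\big).\]
By cyclic relabeling, the same holds for each of the $N$ pairs of consecutive indices modulo $N$. Adding these inequalities gives $N-2\le2\cosh\eps<3$, a contradiction.
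\end{proof}

\subsection{An octahedron, a hexagon and a segment}
Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$, and put
\[\nu=(1,2,3),\qquad v_1=(1,1,-1),\qquad v_2=(2,5,-4),\qquad v_3=(3,-3,1).\]
The $v_j$ are primitive and orthogonal to $\nu$. Let
\[P=\conv(\pm e_1,\pm e_2,\pm e_3),\qquad Q=[-v_1,v_1]+[-v_2,v_2]+[-v_3,v_3],\qquad\xi=(3,\sqrt{17},-\sqrt5).\]

\begin{thm}\label{thm:three}
Let $\chi\in\ZZ^3$ be a primitive vector whose direction is sufficiently close to that of $\xi$. Then $(P,Q,[-\chi,\chi])$ is not sharp.
\end{thm}

We record the properties of these data that we need. The plane $\Lambda=\xi^\perp$ is irrational; in particular $\nu\notin\Lambda$. The line $\Lambda\cap v_j^\perp$ is spanned by $u_j=\pm\,\xi\times v_j$, where, to two decimal places,
\[u_1=(1.89,\,-0.76,\,1.12),\qquad u_2=(-5.31,\,7.53,\,6.75),\qquad u_3=(2.59,\,9.71,\,21.37).\]
\begin{enumerate}
\item[(a)] The coordinates of $u_j$ have distinct nonzero absolute values. The $j$-th is positive and is the largest in absolute value.
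\item[(b)] The absolute values of the coordinates of $v_j$ satisfy the strict triangle inequalities. Hence the points $0,\pm e_1,\pm e_2,\pm e_3$ map to the center and the six vertices of a hexagon in $\ZZ^3/\ZZ v_j$.
\item[(c)] The coordinates of $v_2$ have distinct absolute values.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose the triple is sharp for primitive vectors $\chi_m$ with $\Lambda_m=\chi_m^\perp\to\Lambda$. Its mixed volume is positive for large $m$. Take systems $(f_m,g_m,h_m)$ as in Lemma \ref{lem:generic}. Since $Q\subset\nu^\perp$, we may regard $g_m$ as a function on the two-dimensional torus
\[G=(\CC^*)^3/\{(t,t^2,t^3):t\in\CC^*\}.\]
By genericity, we may assume that all coefficients of $f_m$ and $g_m$ are nonzero, that $\Gamma_m=\{g_m=0\}\subset G$ is smooth and irreducible, and that $V_m=\{f_m=g_m=0\}\subset(\CC^*)^3$ is a curve.

The polynomial $h_m$ is a function of $z^{\chi_m}$ and has a zero in $\TT^3$. So it vanishes on a coset $H_m=\{z^{\chi_m}=\beta_m\}$ with $|\beta_m|=1$, and $V_m\cap H_m\subset\TT^3$. Thus Theorem \ref{thm:confine} applies. After scaling and passing to a subsequence, $f_m\to f$ and $g_m\to g$, where $f$ and $g$ are real and nonzero.

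\emph{The amoeba of $\Gamma_m$ approaches three lines.} For $y\in G$, the points $z$ above $y$ with $\Log z\in\Lambda_m$ form a circle $K_m(y)$, which we orient by $\nu$. The map $\Log$ is constant on this circle; call its value $\lambda_m(y)$. Linear functions of $\lambda_m$ are harmonic on $\Gamma_m$, and $\ip{v_j}{\lambda_m(y)}=\log|y^{v_j}|$. Let $u_{j,m}\to u_j$ span $\Lambda_m\cap v_j^\perp$.

Fix $\eps>0$ and let $\Gamma_m^\eps=\{y\in\Gamma_m:|\lambda_m(y)|>\eps\}$. By Theorem \ref{thm:confine}, if $m$ is large, then $f_m$ has no zero on $K_m(y)$ for $y\in\Gamma_m^\eps$. So the winding number $w_m(y)$ of $f_m$ along $K_m(y)$ is locally constant on $\Gamma_m^\eps$.

Each puncture of $\Gamma_m$ belongs to an edge of $Q$, and all six edges occur. At such a puncture one of the $y^{v_j}$ has a finite nonzero limit, and $\lambda_m(y)$ tends to infinity in the direction $\pm u_{j,m}$. We say the puncture has type $\pm j$. By (a), the monomial $z_j^{\pm1}$ dominates $f_m$ on $K_m(y)$ for $y$ near the puncture, so that $w_m(y)=\pm\ip{e_j}{\nu}=\pm j$. These six numbers are distinct. Therefore all punctures of a connected component $\Omega$ of $\Gamma_m^\eps$ have the same type.

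In particular $\Omega\ne\Gamma_m$, so $\Omega$ has nonempty boundary, on which $|\lambda_m|=\eps$. By the maximum principle, $\Omega$ has a puncture, say of type $\pm j$. The function $\ip{v_j}{\lambda_m}$ is bounded on $\Omega$, and $\ip{\pm u_{j,m}}{\lambda_m}$ tends to $+\infty$ at its punctures. The maximum principle now gives
\[|\ip{v_j}{\lambda_m}|\le\eps|v_j|\quad\text{and}\quad\ip{\pm u_{j,m}}{\lambda_m}\ge-\eps|u_{j,m}|\quad\text{on }\Omega.\]
So there is a constant $B$, independent of $\eps$ and $m$, such that for large $m$ and all $y\in\Gamma_m^\eps$,
\begin{equation}\label{eq:rays}
w_m(y)=\pm j\ \text{ for some }j,\quad\text{and then}\quad\dist\big(\lambda_m(y),\ \pm\RR_{\ge0}\,u_{j,m}\big)\le B\eps.
\end{equation}

\emph{The limit $g$ splits into binomials.} By Hurwitz's theorem, every zero of $g$ is a limit of zeros of $g_m$. So by \eqref{eq:rays} and Lemma \ref{lem:lines}, every component of $\{g=0\}$ has the form $z^{v_j}=\alpha$ with $|\alpha|=1$.

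Each $j$ occurs. Indeed, for $\eps<1$, a component of $\Gamma_m^\eps$ with a puncture of type $j$ contains a point where $|\lambda_m|=1$. Letting $m\to\infty$ and $\eps\to0$, we obtain a zero of $g$ with $\Log z=u_j/|u_j|$, and $\ip{v_i}{u_j}\ne0$ for $i\ne j$. We may therefore fix surfaces
\[S_j=\{z\in(\CC^*)^3:z^{v_j}=\alpha_j\},\qquad|\alpha_j|=1,\qquad j=1,2,3,\]
on which $g$ vanishes.

\emph{The restrictions of $f$.} Let $F_j=f|_{S_j}$. This is a Laurent polynomial with exponents in $\ZZ^3/\ZZ v_j$, and its amoeba lies in $v_j^\perp$. By (b), no terms of $f$ merge on $S_j$, so $F_j\ne0$. Let $c_i$ be the absolute value of the coefficients of $z_i^{\pm1}$ in $f$. We claim that
\begin{equation}\label{eq:ronkin}
c_j\ne0\quad\text{and}\quad N_{F_j}(0)=\log c_j.
\end{equation}

Let $z\in S_j$ with $\Log z=su_j$ and $s>0$. Near $z$, the zero set of $g$ is $S_j$. If $f(z)=0$, then $f=g=0$ is a curve near $z$. A third local equation makes $z$ an isolated zero, and isolated zeros persist under perturbation. So $z$ is a limit of points of $V_m$, contradicting Theorem \ref{thm:confine}. Thus the ray $\RR_{>0}u_j$ misses the amoeba of $F_j$.

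The image of $z$ in $G$ is a limit of points $y_m\in\Gamma_m$, and the circles $K_m(y_m)$ converge to the $\nu$-circle through $z$. By \eqref{eq:rays}, with $\eps$ small compared to $s$, the winding number of $f$ along this circle is $j$. On the other hand, by (a), a single nonzero term of $f$ dominates when $s$ is large. Its exponent $a\in\{0,\pm e_1,\pm e_2,\pm e_3\}$ satisfies $\ip{a}{\nu}=j$, so $a=e_j$. By (R2) and (R3), we have $N_{F_j}(su_j)=\log c_j+s\ip{e_j}{u_j}$ for all $s>0$. Letting $s\to0$ proves \eqref{eq:ronkin}.

\emph{The contradiction.} By (b), (R3) and \eqref{eq:ronkin}, we have $c_j\ge c_i$ for all $i,j$. So the $c_i$ have a common value $c>0$. Now (R1) and (R3) give
\[N_{F_2}(x)=\log c+\max(|x_1|,|x_2|,|x_3|)\qquad(x\in v_2^\perp).\]
By (R2), the amoeba of $F_2$ lies in the three lines normal to the edges of its Newton hexagon. By Lemma \ref{lem:lines}, $f$ vanishes on a curve $t\mapsto(p_1t^{\eta_1},p_2t^{\eta_2},p_3t^{\eta_3})$ in $S_2$, where $\eta\in v_2^\perp$ is normal to an edge. This means that $|\eta_i|=|\eta_k|>|\eta_l|$ for some ordering $i,k,l$ of $1,2,3$. By (c), $\eta_l\ne0$. But then exactly one term of $f$ contributes to the coefficient of $t^{\eta_l}$, and that term is nonzero. So $f$ does not vanish on the curve.
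\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
The case $n\le2$ is Proposition \ref{prop:polygons}. Let $q$ be the value of $r/\MV$ for a triple from Theorem \ref{thm:three}. Then $q<1$, and $q>0$ by Proposition \ref{prop:lower}. Take $\lfloor n/3\rfloor$ copies of this triple in disjoint sets of variables, and the segment $[-1,1]$ in each remaining variable. Both $r$ and $\MV$ are multiplicative for systems in disjoint sets of variables.
\end{proof}

These examples need either sparse supports or unequal polytopes. We leave the following open:

\begin{question}
Is there a symmetric lattice polytope $P$ such that $(P,\ldots,P)$ is not sharp?
\end{question}

\section{The worst case}\label{sec:worst}

We now prove the upper bound in Theorem \ref{thm:order}. We choose frequencies with no short integer relations. The number of real zeros of \emph{every} system is then close to an average over independent phases, and we bound that average by areas of hypersurfaces. Arnold \cite{Ar02} bounds ergodic averages through lengths of trigonometric curves in a similar spirit. The point here is to have a bound that does not depend on the number of frequencies.

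\subsection{An area bound}
Let $G(\varphi)=d+\sum_{j=1}^Nc_j\cos\varphi_j$ on $(\RR/2\pi\ZZ)^N$, with $d,c_j\in\RR$. Let $\Sigma$ be the set where $G=0$ and $\nabla G\ne0$. Give $\Sigma$ the measure
\[d\mu=\frac{d\,\mathrm{Area}}{(2\pi)^N\,|\nabla G|}.\]

\begin{lemma}\label{lem:area}
There is an absolute constant $K\ge1$ such that $\int_\Sigma|\nabla G|\,d\mu\le K$.
\end{lemma}

\begin{proof}
We split the coefficients at a critical index, as in the study of linear threshold functions \cite{Se}. We may assume $c_1\ge\cdots\ge c_N>0$. Put $\tau_k^2=\sum_{j>k}c_j^2$. Let $k\ge0$ be the least index with $c_{k+1}^2\le\tau_k^2/4$, or let $k=N$ if there is none. Then
\[|\nabla G|\le\sum_{j\le k}|c_j\sin\varphi_j|+\tau_k.\]
We regard the $\varphi_j$ as independent uniform random variables.

\emph{The terms with $j\le k$.} Projecting $\Sigma$ along the $j$-th axis gives
\[\int_\Sigma|c_j\sin\varphi_j|\,d\mu=\frac1\pi\Prob\big(|G-c_j\cos\varphi_j|<c_j\big).\]
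For $j=1$ this is at most $1/\pi$. For $j\ge2$ it is $O(\sqrt{c_j/c_1})$, because $\cos\varphi_1$ lies in an interval of length $\ell$ with probability $O(\sqrt\ell)$. By the choice of $k$, for $1\le j\le k$ we have
\[c_j^2\le\tau_{j-1}^2\le(3/4)^{j-1}\tau_0^2\le4\,(3/4)^{j-1}c_1^2.\]
So these terms have bounded sum.

\emph{The term $\tau_k$.} Suppose $k<N$. The Bessel function $J_0(t)=\EE\,e^{it\cos\varphi_1}$ satisfies $|J_0(t)|\le(1+\delta t^2)^{-1/4}$ for some $\delta>0$. This follows from its expansion at $0$, its decay like $|t|^{-1/2}$, and the inequality $|J_0(t)|<1$ for $t\ne0$. The numbers $s_j=4c_j^2/\tau_k^2$, for $j>k$, lie in $[0,1]$ and have sum $4$. Since $1+sx\ge(1+x)^s$ for $s\in[0,1]$ and $x\ge0$, we get
\[|\EE\,e^{itG}|\le\prod_{j>k}(1+\delta c_j^2t^2)^{-1/4}\le(1+\delta\tau_k^2t^2/4)^{-1}.\]
By Fourier inversion, $G$ has density at most $1/(\sqrt\delta\,\tau_k)$. By the coarea formula on compact parts of $\Sigma$,
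\[\mu(\Sigma)\le\liminf_{\eps\to0}\frac{\Prob(|G|<\eps)}{2\eps}\le\frac1{\sqrt\delta\,\tau_k}.\]
So this term contributes at most $1/\sqrt\delta$.
\end{proof}

\subsection{Independent phases}
Let $\beta_{ij}\in\RR^n$ with $|\beta_{ij}|\le1$, for $1\le i\le n$ and $1\le j\le N$. Let $c_{ij},d_i\in\RR$. For $\varphi\in(\RR/2\pi\ZZ)^{nN}$, let $Z(\varphi)$ be the number of nondegenerate solutions $x\in[0,2\pi)^n$ of
\begin{equation}\label{eq:local}
d_i+\sum_{j=1}^Nc_{ij}\cos\big(\ip{\beta_{ij}}{x}+\varphi_{ij}\big)=0\qquad(1\le i\le n).
\end{equation}

\begin{lemma}\label{lem:mean}
The mean of $Z$ is at most $(2\pi K)^n$.
\end{lemma}

\begin{proof}
Let $G_i(\psi)=d_i+\sum_jc_{ij}\cos\psi_{ij}$, with $\Sigma_i$ and $\mu_i$ as above. Put $g_i=\sum_jc_{ij}\sin(\psi_{ij})\,\beta_{ij}$. Then $Z(\varphi)$ is the number of regular preimages of $\varphi$ under the map
\[[0,2\pi)^n\times\Sigma_1\times\cdots\times\Sigma_n\to(\RR/2\pi\ZZ)^{nN},\qquad(x,\psi)\mapsto\big(\psi_{ij}-\ip{\beta_{ij}}{x}\big).\]
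This map has Jacobian $|\det(g_1,\ldots,g_n)|/\prod_i|\nabla G_i|$. By the area formula and Hadamard's inequality,
\[\EE\,Z=(2\pi)^n\int|\det(g_1,\ldots,g_n)|\,d\mu_1\cdots d\mu_n\le(2\pi)^n\prod_{i=1}^n\int_{\Sigma_i}|g_i|\,d\mu_i.\]
The measure $\mu_i$ is invariant under each reflection $\psi_{ij}\mapsto-\psi_{ij}$. The average of $|g_i|^2$ over the group that these reflections generate is
\[\sum_jc_{ij}^2\sin^2(\psi_{ij})\,|\beta_{ij}|^2\le|\nabla G_i|^2.\]
So the average of $|g_i|$ is at most $|\nabla G_i|$, and Lemma \ref{lem:area} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, choose $N$ and vectors $\alpha_{ij}$ in the open unit ball of $\RR^n$ with two properties: the $nN$ vectors are linearly independent over $\QQ$, and for each $i$ the convex hull of the $\pm\alpha_{ij}$ contains the ball of radius $2/3$ about $0$. For each $m$, choose $a_{ij}\in\ZZ^n$ with $\beta_{ij}=a_{ij}/m\to\alpha_{ij}$ as $m\to\infty$. Put $A_i=\{0,\pm a_{i1},\ldots,\pm a_{iN}\}$. For large $m$, each $\conv(A_i)$ contains the ball of radius $m/2$, and hence a fixed cube of side $m/\sqrt n$. Therefore
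\begin{equation}\label{eq:mv}
\MV(A_\bullet)\ge n!\,(m/\sqrt n)^n\ge(m\sqrt n/e)^n.
\end{equation}

After the substitution $\theta=x/m$, any real system supported in $A_\bullet$ takes the form \eqref{eq:local}. Each of its real zeros lies in the cube $\theta+[0,2\pi/m)^n$ for a fraction $m^{-n}$ of all $\theta$. So the number of its nondegenerate real zeros is
\[m^n\int Z(\varphi+\psi)\,d\sigma_m(\psi),\]
where $\sigma_m$ is the image of the Haar probability measure under $\theta\mapsto(\ip{a_{ij}}{\theta})$.

For a fixed nonzero integer array $(k_{ij})$, we have $\sum k_{ij}a_{ij}\ne0$ for large $m$. By Weyl's criterion, $\sigma_m$ converges weakly to Haar measure. As $c$, $d$ and $\beta$ vary, the functions $Z$ form a family of the kind treated in Lemma \ref{lem:equi}. So the last integral is $\EE\,Z+o(1)$, uniformly over all systems. By Lemma \ref{lem:mean},
\[r(A_\bullet)\le2\,(2\pi Km)^n\]
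for large $m$. Comparing with \eqref{eq:mv} proves the theorem, with $C=4\pi eK$.
\end{proof}

\appendix

\section{Uniform equidistribution}

Here \emph{definable} refers to the o-minimal structure $\RR_{\mathrm{an}}$, which is generated by the semialgebraic sets and the restrictions of analytic functions to compact boxes \cite{vdD}. We use two of its properties. The boundary of a definable subset of $\RR^D$ is definable and has measure zero. In a definable family of sets, the number of connected components is bounded.

In particular, the nondegenerate solutions of \eqref{eq:local}, with $\varphi$ in a bounded box and $|\beta_{ij}|\le1$, form a definable family of discrete sets. So the functions $Z$ are uniformly bounded and form a definable family. The cube count below is standard; see \cite{YC}.

\begin{lemma}\label{lem:equi}
Let $Z_p$ be a uniformly bounded family of integer-valued functions on $(\RR/2\pi\ZZ)^D$ whose lifts to $[0,4\pi]^D$ form a definable family. Let $\sigma_m$ be probability measures converging weakly to the Haar probability measure $\sigma$. Then
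\[\int Z_p(\varphi+\psi)\,d\sigma_m(\psi)\longrightarrow\int Z_p\,d\sigma,\]
uniformly in $p$ and $\varphi$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of points at which $Z_p$ is not locally constant. It is closed and has measure zero. Divide a fundamental cube into $k^D$ equal cubes, translating the grid so that no vertex lies in $Y$.

Suppose a closed small cube meets $Y$. Take a face of least dimension $s\ge1$ that meets $Y$. Then $Y$ misses the boundary of this face. So the interior of the face contains a connected component of the intersection of $Y$ with the affine span of the face. There are $O(k^{D-s})$ such spans, and within the fundamental cube each contains a bounded number of components. Each face belongs to at most $2^D$ cubes. Thus $Y$ meets $O(k^{D-1})$ cubes, uniformly in $p$, and $Z_p$ is constant on each of the others.

For fixed $k$, the $\sigma_m$-measure of a half-open cube of side $2\pi/k$ tends to $k^{-D}$, uniformly over its translates. So the difference of the two integrals is $O(1/k)+o(1)$ as $m\to\infty$, uniformly in $p$ and $\varphi$. Now let $k\to\infty$.
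\end{proof}

\begin{thebibliography}{AKKV}

\bibitem[ACV]{ACV} L.~Alon, A.~Cohen and C.~Vinzant, \emph{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. 286 (2024).

\bibitem[AKKV]{AKKV} L.~Alon, M.~Kummer, P.~Kurasov and C.~Vinzant, \emph{Higher dimensional Fourier quasicrystals from Lee--Yang varieties}, Invent. Math. 239 (2025).

\bibitem[Ar02]{Ar02} V.~I. Arnold, \emph{The longest curves of given degree and the quasicrystallic Harnack theorem in pseudoperiodic topology}, Funct. Anal. Appl. 36 (2002), 165--171.

\bibitem[Ar07]{Ar07} V.~I. Arnold, \emph{Topological classification of trigonometric polynomials related to the affine Coxeter group $\widetilde A_2$}, Proc. Steklov Inst. Math. 258 (2007), 3--12.

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem[BB]{BB} J.~Baillieul and C.~I. Byrnes, \emph{Geometric critical point analysis of lossless power system models}, IEEE Trans. Circuits Syst. 29 (1982), 724--737.

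\bibitem[BKP]{BKP} L.~Baldi, M.~Kummer and D.~Plaumann, \emph{Totally real divisors on curves}, arXiv:2509.07544.

\bibitem[Be]{Be} D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[Ch]{Ch} T.~Chen, \emph{Unmixing the mixed volume computation}, Discrete Comput. Geom. 62 (2019), 55--86.

\bibitem[vdD]{vdD} L.~van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. 15 (1986), 189--193.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conf. Ser. Math. 54, Amer. Math. Soc., 1984.

\bibitem[Jo]{Jo} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and essays presented to R.~Courant, Interscience, 1948, 187--204.

\bibitem[Ka]{Ka} B.~Ya. Kazarnovskii, \emph{How many roots of a system of random Laurent polynomials are real?}, Sb. Math. 213 (2022), 466--475.

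\bibitem[Kh]{Kh} A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem[KS]{KS} M.~Kummer and E.~Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. 29 (2020), 167--198.

\bibitem[Ku]{Ku} A.~G. Kushnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[LT]{LT} W.~M. Lawton and A.~K. Tsikh, \emph{Fourier quasicrystals on $\RR^n$}, J. Geom. Anal. 35 (2025).

\bibitem[MT]{MT} F.~M. Mascarin and S.~Telen, \emph{Lissajous varieties}, arXiv:2509.06844.

\bibitem[Mi]{Mi} G.~Mikhalkin, \emph{Amoebas of half-dimensional varieties}, in: Analysis meets geometry, Birkh\"auser, 2017, 349--359.

\bibitem[Ni]{Ni} M.~Nisse, \emph{The topology of the amoeba map and maximal volume}, arXiv:2611.02496.

\bibitem[PR]{PR} M.~Passare and H.~Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

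\bibitem[Sc]{Sc} C.~Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. 352 (2000), 1039--1069.

\bibitem[Se]{Se} R.~A. Servedio, \emph{Every linear threshold function has a low-weight approximator}, Comput. Complexity 16 (2007), 180--209.

\bibitem[So]{So} F.~Sottile, \emph{Enumerative real algebraic geometry}, arXiv:math/0107179.

\bibitem[St]{St} B.~Sturmfels, \emph{On the number of real roots of a sparse polynomial system}, in: Hamiltonian and gradient flows, algorithms and control, Fields Inst. Commun. 3, 1994, 137--143.

\bibitem[YC]{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem[ZK]{ZK} D.~Zaporozhets and Z.~Kabluchko, \emph{Random determinants, mixed volumes of ellipsoids, and zeros of Gaussian random fields}, J. Math. Sci. 199 (2014), 168--173.

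\end{thebibliography}

\end{document}
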